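\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\code}{\mathcal{C}}
\newcommand{\seed}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\bb}{\bm{b}}
\newcommand{\bc}{\bm{c}}
\newcommand{\bh}{\bm{h}}
\newcommand{\bt}{\bm{t}}
\newcommand{\bu}{\bm{u}}
\newcommand{\bw}{\bm{w}}
\newcommand{\by}{\bm{y}}
\newcommand{\bz}{\bm{z}}
\newcommand{\bzero}{\bm{0}}
\newcommand{\dist}{\mathsf{d}}
\newcommand{\T}{\mathsf{T}}

\begin{document}
\title{Optimal Redundancy for the List Decoding of Burst Errors}
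\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The smallest redundancy of a code of length $n$ that corrects a burst of length $\tau$ with list size $\ell\ge2$ is shown to be
$\tau+\lfloor\min\{\tau,n-\tau\}/\ell\rfloor+o(1)$ as the alphabet size $q$ grows. When $\ell$ divides $\min\{\tau,n-\tau\}$, the largest code size is determined up to a factor $1+o(1)$. For $n\ge2\tau$, the best codes are larger than Reed--Solomon codes by a factor $\ell-o(1)$ if $\ell$ divides $\tau$, and by a factor $q^{1-o(1)}$ otherwise. The optimal exponent is found also for multiple bursts and for arbitrary symbol errors.
\end{abstract}

\section{Introduction}

When the errors on a channel are confined to a run of consecutive symbols, a decoder that may return a short list needs much less redundancy than one that must return a single codeword. Roth and Vontobel~\cite{RV} quantified the saving for linear codes and group codes, and observed that codes without such a structure can do better. In this work, we determine how much better they can do over large alphabets, for every block length, burst length, and list size.

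We first fix the terminology. Let $F$ be an alphabet of size $q\ge2$, and write $[a,b)$ for the set of integers $p$ with $a\le p<b$. The positions of a word in $F^n$ are indexed by $[0,n)$. For a given burst length $\tau<n$, a \emph{window} is a set
\[
W_\lambda=[\lambda,\lambda+\tau),\qquad 0\le\lambda\le n-\tau .
\]
Two words \emph{differ by a $\tau$-burst} if they agree outside some window. A code $\code\subseteq F^n$ is \emph{$(\ell,\tau)$-burst list decodable} if every $\by\in F^n$ differs by a $\tau$-burst from at most $\ell$ codewords. It \emph{detects $\tau$-bursts} if no two distinct codewords differ by a $\tau$-burst. Its \emph{redundancy} is $r=n-\log_q|\code|$.

Let $A_q(n,\ell,\tau)$ be the largest size of an $(\ell,\tau)$-burst list decodable code in $F^n$, and let $A^*_q(n,\ell,\tau)\le A_q(n,\ell,\tau)$ be the largest size of such a code that also detects $\tau$-bursts. In all asymptotic statements, $q$ tends to infinity through the integers and the other parameters are fixed.

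For $\ell=1$, the Reiger bound~\cite{Reiger} gives $r\ge2\tau$ when $n\ge2\tau$. For larger lists, the following is proved in~\cite{RV} for codes that detect $\tau$-bursts. A group code has $r\ge(1+1/\ell)\tau$ if $n\ge(\ell+1)\tau$, or if $\ell\mid\tau$ and $n\ge2\tau$. Reed--Solomon codes achieve $r=\tau+\lceil\tau/\ell\rceil$. An arbitrary code with $\ell>1$, $\ell\mid\tau$, and $n\ge2\tau$ has
\begin{equation}\label{eq:RV}
r>\Bigl(1+\frac1\ell\Bigr)\tau-\log_q\ell .
\end{equation}
Examples with $n=4$ and $\ell=\tau=2$ show there that the last term cannot be dropped. Later work on burst list decoding has treated other code families and faster decoders; see~\cite{KR,LLMWX}.

More is known about $\tau$ symbol errors in arbitrary positions. Shangguan and Tamo~\cite{ST} proved that list size $\ell$ then forces
\begin{equation}\label{eq:ST}
|\code|\le\ell\cdot q^{\,n-\tau-\lfloor\tau/\ell\rfloor}.
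\end{equation}
For linear codes in a wide range of parameters, the floor can be replaced by a ceiling~\cite{GST,Roth}, and generic Reed--Solomon codes attain the resulting bound~\cite{BGM}. Goldberg, Shangguan, and Tamo~\cite{GST} obtained nonlinear codes of size $\Omega(q^{n-\tau-\tau/\ell})$ from sparse hypergraphs, and they reached the exponent of~(\ref{eq:ST}) for $\ell=2$. These codes correct bursts as well. They also showed that, for long codes with a fixed relative radius, the factor $\ell$ in~(\ref{eq:ST}) can be lowered to nearly~$1$.

To state our main result, put
\begin{equation}\label{eq:par}
\nu=\min\{\tau,n-\tau\},\qquad s=\lfloor\nu/\ell\rfloor,\qquad \rho=\tau+s,\qquad k=n-\rho .
\end{equation}
Note that $k\ge\nu-s\ge1$ when $\ell\ge2$.

\begin{theorem}\label{thm:main}
Let $\ell\ge2$ and $n>\tau\ge1$. Then:
\begin{enumerate}
\item $A_q(n,\ell,\tau)\le\ell\cdot q^k$ for every $q\ge2$.
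\item $A^*_q(n,\ell,\tau)\ge q^k\cdot e^{-O(\sqrt{\log q})}$.
\item If $\ell\mid\nu$, then both $A_q(n,\ell,\tau)$ and $A^*_q(n,\ell,\tau)$ equal $(\ell-o(1))\,q^k$.
\end{enumerate}
\end{theorem}

Thus the optimal redundancy is $\rho+o(1)$ for all parameters, with or without detection. Part~1 extends~(\ref{eq:RV}), as a non-strict inequality, to a bound that assumes nothing about detection, divisibility, or length. Part~2 shows that the floor in this bound is the correct rounding. Part~3 shows that the term $\log_q\ell$ in~(\ref{eq:RV}) is asymptotically exact whenever that bound applies, however long the code is. In this last respect bursts behave differently from symbol errors.

Part~1 is proved in Section~\ref{sec:bound}. Section~\ref{sec:tools} develops the linear algebra needed for part~2. That part is proved in Section~\ref{sec:exponent}, in a stronger form which also shows that the exponent in~(\ref{eq:ST}) is optimal for every list size. Part~3 is proved in Section~\ref{sec:constant}.

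\begin{remark}
The subpolynomial factor in part~2 cannot in general be replaced by a constant. Indeed, $A^*_q(3,2,1)$ is the largest number of edges in a triangle-free linear tripartite $3$-uniform hypergraph with parts of size $q$. This number is $o(q^2)$ by the theorem of Ruzsa and Szemer\'edi~\cite{RSz}, and finding its order of magnitude is their well-known problem. We do not determine the lower-order factor when $\ell\nmid\nu$.
\end{remark}

\begin{remark}
Our codes are nonlinear, and the constants in the error terms depend on $n$. We do not settle the problem for \emph{linear} codes when $\ell\nmid\tau$ and $\tau+\ell\lceil\tau/\ell\rceil\le n<(\ell+1)\tau$. In that range, part~1 and~\cite{RV} leave the two possibilities $r=\rho$ and $r=\rho+1$ over large fields.
\end{remark}

\section{Reiger Bound for Arbitrary Codes}
\label{sec:bound}

This section contains the upper bound on the code size, followed by the simple case of short codes. With the notation~(\ref{eq:par}), let
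\[
U_j=W_j\cup W_{j+s}=[j,j+\rho),\qquad 0\le j\le k .
\]

\begin{theorem}\label{thm:bound}
Every $(\ell,\tau)$-burst list decodable code $\code\subseteq F^n$ has at most $\ell\cdot q^k$ codewords. Equivalently,
\[
r\ge\tau+\left\lfloor\frac{\min\{\tau,n-\tau\}}{\ell}\right\rfloor-\log_q\ell .
\]
\end{theorem}

\begin{proof}
We look for the staircase of codewords used in~\cite{RV}. To keep its members distinct without assuming detection, we take them from disjoint layers of the code.

Suppose that $|\code|>\ell q^k$, and put $\code_0=\code$. For $i=0,1,\ldots,\ell-1$, partition $\code_i$ into classes according to the entries outside $U_{is}$, choose a leader in each class, and remove the leaders to obtain $\code_{i+1}$. Each step removes at most $q^k$ words, so there is a word $\bc_\ell\in\code_\ell$. For $i=\ell-1,\ldots,0$, let $\bc_i$ be the leader of the class of $\bc_{i+1}$ in $\code_i$. Then $\bc_i\in\code_i\setminus\code_{i+1}$, so $\bc_0,\ldots,\bc_\ell$ are distinct. Moreover, $\bc_i$ and $\bc_{i+1}$ agree outside $U_{is}$.

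It follows that $\bc_i$ agrees with $\bc_\ell$ on $[0,is)$ and with $\bc_0$ on $[is+\tau,n)$. Let $\by$ equal $\bc_\ell$ on $[0,\ell s)$ and $\bc_0$ elsewhere. Since $\ell s\le\tau$, each $\bc_i$ agrees with $\by$ outside $[is,is+\tau)$. This set is a window because $\ell s\le n-\tau$. We have reached a contradiction.
\end{proof}

\begin{proposition}\label{prop:short}
Suppose that $n-\tau<\ell(s+1)$, as is the case whenever $n\le2\tau$. Then every code with minimum Hamming distance greater than $\rho$ is $(\ell,\tau)$-burst list decodable. In particular, $A^*_q(n,\ell,\tau)\ge q^k$ for prime powers $q\ge n$.
\end{proposition}

\begin{proof}
If two distinct codewords agree with $\by$ outside $W_\lambda$ and $W_{\lambda'}$, respectively, then $|W_\lambda\cup W_{\lambda'}|>\tau+s$, and so $|\lambda-\lambda'|\ge s+1$. The range $0\le\lambda\le n-\tau$ has no room for $\ell+1$ values that are this far apart. The last assertion follows by taking a Reed--Solomon code.
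\end{proof}

\section{Circuits of a Generic Code}
\label{sec:tools}

In this section and in Theorem~\ref{thm:sum} below, $\rho$ is any integer with $0\le\rho<n$, and $k=n-\rho$. We study a generic code of dimension $k-1$ over the rationals. The remaining dimension will be supplied by a sphere in Section~\ref{sec:exponent}.

Let $G$ be a real $(k-1)\times n$ matrix (empty if $k=1$), and let $\bm{J}=(J_0,\ldots,J_m)$ be a tuple of subsets of $[0,n)$. Consider the following linear system in column vectors $\bw_0,\ldots,\bw_m$ of length $n$:
\begin{equation}\label{eq:system}
\bw_i|_{J_i}=\bzero,\qquad G\bw_i=\bzero\qquad(0\le i\le m),\qquad\qquad \sum_{i=0}^m\bw_i=\bzero .
\end{equation}
The minors of its coefficient matrix are polynomials in the entries of $G$, and a nonzero polynomial cannot vanish at all integer points. We may therefore fix an \emph{integer} matrix $G$ of rank $k-1$ at which~(\ref{eq:system}) has its largest possible rank over all real matrices, simultaneously for the finitely many tuples with $1\le m\le\rho+1$.

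A \emph{circuit} for $\bm{J}$, where $m\ge1$, is a rational solution of~(\ref{eq:system}) in which $\bw_1,\ldots,\bw_m$ are linearly independent. The kernel of $G$ has dimension $\rho+1$, so a circuit has $m\le\rho+1$. The only real linear relations among the vectors of a circuit are the multiples of $\sum_i\bw_i=\bzero$.

\begin{lemma}\label{lem:circuit}
Let $\ell\ge1$ and let $J_0,\ldots,J_\ell\subseteq[0,n)$ satisfy $\sum_i|J_i|<\ell(\rho+1)$. After reordering the sets, there is a circuit for $(J_0,\ldots,J_m)$ for some $1\le m\le\ell$.
\end{lemma}

\begin{proof}
The space $Z_i=\{\bw\in\Q^n: G\bw=\bzero,\ \bw|_{J_i}=\bzero\}$ has dimension at least $\rho+1-|J_i|$. These dimensions add up to more than $\rho+1=\dim\ker G$. Hence there are $\bw_i\in Z_i$, not all zero, whose sum is zero. Choose them with as few nonzero members as possible, and reorder so that these members are $\bw_0,\ldots,\bw_m$. Then $m\ge1$. A nontrivial relation among $\bw_1,\ldots,\bw_m$ would yield a choice with fewer nonzero members, so these vectors are independent.
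\end{proof}

The next lemma is a form of the known fact that generic linear codes are optimally list decodable~\cite{BGM}. We give a short proof by differentiation, as is done for stresses in rigidity theory~\cite{Connelly}.

\begin{lemma}\label{lem:rigid}
Suppose that $(J_0,\ldots,J_m)$ has a circuit. Let $\bu_0,\ldots,\bu_m\in\R^{k-1}$ and $\by\in\R^n$ be row vectors such that $\bu_iG$ agrees with $\by$ outside $J_i$ for every $i$. Then $\bu_0=\cdots=\bu_m$.
\end{lemma}

\begin{proof}
Let $(\bw_i)_i$ be the circuit and let $B$ be any real $(k-1)\times n$ matrix. By the choice of $G$, the system~(\ref{eq:system}) for $G+xB$ has constant rank for $x$ near $0$. By Cramer's rule, it has a solution $(\bw_i(x))_i$ that is differentiable in $x$ and satisfies $\bw_i(0)=\bw_i$. The derivatives $\bw'_i$ at $x=0$ satisfy
\[
\bw'_i|_{J_i}=\bzero,\qquad B\bw_i=-G\bw'_i,\qquad\sum_i\bw'_i=\bzero .
\]
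Therefore
\[
\sum_i\bu_iB\bw_i=-\sum_i\bu_iG\bw'_i=-\sum_i\by\bw'_i=0 .
\]
Letting $B$ range over the matrices with a single nonzero entry, we get $\sum_iu_{i,a}\bw_i=\bzero$ for every coordinate $a$. Since the $\bw_i$ form a circuit, $u_{i,a}$ does not depend on $i$.
\end{proof}

Finally, we need one more row $\bh$ that has a prescribed sign pattern on every circuit. We take it over a number field, so that each circuit can use a different real embedding.

\begin{lemma}\label{lem:field}
There exist a totally real number field $\K$, with ring of integers $\cO$, and a row vector $\bh\in\cO^n$ with the following property. Whenever $(J_0,\ldots,J_m)$ has a circuit, it has a circuit $(\bw_i)_i$ for which some embedding $\sigma:\K\to\R$ satisfies
\[
\sigma(\bh\bw_i)>0,\qquad 1\le i\le m .
\]
\end{lemma}

\begin{proof}
Fix one circuit for each of the finitely many tuples that have one. Take a totally real field $\K$ whose degree $\Delta$ is at least the number of these tuples; a field generated by square roots of primes will do. Assign distinct embeddings to the tuples. For each fixed circuit, the conditions $\bm{x}\bw_i>0$, $1\le i\le m$, define an open subset of $\R^n$, which is nonempty because $\bw_1,\ldots,\bw_m$ are independent. The image of $\K$ under its $\Delta$ embeddings is dense in $\R^\Delta$. So there is an $\bh\in\K^n$ whose image under each assigned embedding lies in the respective open set. Multiplying by a positive integer moves $\bh$ into $\cO^n$.
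\end{proof}

\section{Codes Attaining the Exponent}
\label{sec:exponent}

We now construct codes that satisfy a bound on the sum of the Hamming distances $\dist(\cdot,\cdot)$ from any word to several codewords. The use of a sphere goes back to Behrend~\cite{Behrend}, and its application to forbidden configurations to Ruzsa and Szemer\'edi~\cite{RSz}. Spheres over number fields were recently used by Yekhanin~\cite{Yekhanin} for codes of fixed minimum distance. The closest result known to us is the theorem of Wei and Ge~\cite{WG} on perfect hash families, which extends~\cite{WZG}; see Remark~\ref{rem:hash}.

\subsection{Construction}

\begin{theorem}\label{thm:sum}
Let $0\le\rho<n$ and $k=n-\rho$. There is a code $\code\subseteq F^n$ of size at least $q^k\cdot e^{-O(\sqrt{\log q})}$ such that, for every $\ell\ge1$, every $\by\in F^n$, and all distinct $\bc_0,\ldots,\bc_\ell\in\code$,
\begin{equation}\label{eq:sum}
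\sum_{i=0}^\ell\dist(\by,\bc_i)\ge\ell(\rho+1).
\end{equation}
\end{theorem}

\begin{proof}
Take $G$, $\K$, $\cO$, and $\bh$ from Section~\ref{sec:tools}, and let $\Delta=[\K:\Q]$. None of these depends on $q$. Let $M$ and $N$ be positive integers, to be chosen below. Let $Q$ be the set of the $M^\Delta$ elements of $\cO$ whose coordinates in a fixed integral basis lie in $[0,M)$. With each matrix $V\in Q^{N\times(k-1)}$ and each column vector $\bb\in Q^N$, associate the $N\times n$ matrix
\[
X(V,\bb)=VG+\bb\bh .
\]
We view this matrix as a word of length $n$ whose symbols are its columns.

There is a constant $c\ge1$, independent of $M$ and $N$, such that all entries of these matrices lie in a set of size at most $(cM)^\Delta$, and $\bb^\T\bb$ takes at most $(cNM^2)^\Delta$ values. Let $\xi$ be the most frequent value, and keep only the pairs $(V,\bb)$ with $\bb^\T\bb=\xi$. Choose
\[
N=\bigl\lceil\sqrt{\log q}\,\bigr\rceil,\qquad M=\bigl\lfloor q^{1/(\Delta N)}/c\bigr\rfloor .
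\]
Then at most $(cM)^{\Delta N}\le q$ symbols occur, and we identify them with elements of $F$. For large $q$, the number of pairs kept is at least
\[
\frac{M^{\Delta Nk}}{(cNM^2)^\Delta}\ge\frac{q^k}{(2c)^{\Delta Nk}(cN)^\Delta q^{2/N}}=q^k\cdot e^{-O(\sqrt{\log q})}.
\]

We prove~(\ref{eq:sum}) for the words $X_i=X(V_i,\bb_i)$ of any $\ell+1$ distinct kept \emph{pairs}. The case $\ell=1$ then shows that distinct pairs give distinct words. A symbol of $\by$ that occurs in no codeword can be replaced without increasing any distance, so we may assume that $\by$ is a matrix $Y$ over $\cO$. Let $J_i$ be the set of columns in which $X_i$ and $Y$ differ, and suppose that $\sum_i|J_i|<\ell(\rho+1)$.

By Lemma~\ref{lem:circuit}, after reordering, some tuple $(J_0,\ldots,J_m)$ has a circuit. Take $(\bw_i)_i$ and $\sigma$ from Lemma~\ref{lem:field}, and put $\gamma_i=\bh\bw_i$, so that $\sum_{i=0}^m\gamma_i=0$. Since $\bw_i$ vanishes on $J_i$ and $G\bw_i=\bzero$,
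\[
Y\bw_i=X_i\bw_i=\gamma_i\bb_i .
\]
Summing over $i$ gives $\sum_{i=1}^m\gamma_i(\bb_i-\bb_0)=\bzero$. As $\bb_i^\T\bb_i=\bb_0^\T\bb_0$, we obtain
\[
\sum_{i=1}^m\gamma_i(\bb_i-\bb_0)^\T(\bb_i-\bb_0)=-2\,\bb_0^\T\sum_{i=1}^m\gamma_i(\bb_i-\bb_0)=0 .
\]
Under $\sigma$, the left-hand side becomes a sum of squares of real numbers with positive weights. Hence $\bb_0=\cdots=\bb_m$.

Consequently, $V_iG$ agrees with $Y-\bb_0\bh$ outside the columns $J_i$, for $0\le i\le m$. Applying $\sigma$ and using Lemma~\ref{lem:rigid} on each row, we get $V_0=\cdots=V_m$. Since $m\ge1$, this contradicts the distinctness of the pairs.
\end{proof}

\subsection{Bursts, Multiple Bursts, and Symbol Errors}

\begin{corollary}\label{cor:symbol}
Let $\ell,\tau\ge1$ and $n>\tau+\lfloor\tau/\ell\rfloor$. There is a code in $F^n$ of size at least
\[
q^{\,n-\tau-\lfloor\tau/\ell\rfloor}\cdot e^{-O(\sqrt{\log q})}
\]
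that has minimum distance greater than $\tau$ and at most $\ell$ codewords in every Hamming ball of radius $\tau$. Thus the exponent in~(\ref{eq:ST}) is optimal.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:sum} with $\rho=\tau+\lfloor\tau/\ell\rfloor$. The inequality~(\ref{eq:sum}) for two codewords shows that the minimum distance exceeds $\rho$. The bound on the list size follows from $(\ell+1)\tau<\ell(\rho+1)$.
\end{proof}

\begin{proof}[Proof of part 2 of Theorem~\ref{thm:main}]
If $n\ge2\tau$, use Corollary~\ref{cor:symbol}. Otherwise, apply Theorem~\ref{thm:sum} with $\rho$ as in~(\ref{eq:par}). The code has minimum distance greater than $\rho\ge\tau$, so it detects $\tau$-bursts and Proposition~\ref{prop:short} applies.
\end{proof}

\begin{corollary}\label{cor:multi}
Let $\ell\ge2$, $t,\tau\ge1$, and $n\ge2t\tau$. The smallest redundancy of a code that corrects any $t$ bursts, each of length at most $\tau$, with list size $\ell$ is
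\[
t\tau+\lfloor t\tau/\ell\rfloor+O\bigl(1/\sqrt{\log q}\,\bigr).
\]
\end{corollary}

\begin{proof}
The errors in question include every single burst of length $t\tau$, and each affects at most $t\tau$ positions. Apply Theorem~\ref{thm:bound} and Corollary~\ref{cor:symbol} with $t\tau$ in place of $\tau$.
\end{proof}

\begin{remark}\label{rem:hash}
Suppose that in every position some two of $\ell+1$ given codewords coincide. Then there is a $\by$ whose total distance from them is at most $(\ell-1)n$, and~(\ref{eq:sum}) rules this out for $k=\lceil n/\ell\rceil$. So Theorem~\ref{thm:sum} gives $(\ell+1)$-perfect hash families of size $q^{\lceil n/\ell\rceil-o(1)}$. This consequence is the theorem of Wei and Ge~\cite{WG}, and we claim no novelty for it. For list decoding, one must also exclude configurations in which many codewords coincide in the same position.
\end{remark}

\section{Codes Attaining the Constant}
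\label{sec:constant}

In this section we prove part~3 of Theorem~\ref{thm:main}. We return to the notation~(\ref{eq:par}) and assume that $\ell\ge2$ and $\nu=\ell s$. Then $s\ge1$, $k\ge1$, and $\tau<\rho<2\tau$.

We first build a fixed code whose projections outside the sets $U_j$ are all about $\ell$ times smaller than the code itself. We then pack copies of it so that these projections are disjoint. The scheme of packing copies of a small structure while avoiding conflicts is taken from work on the Brown--Erd\H{o}s--S\'os problem~\cite{GJKKLP}.

\subsection{A Seed Code}

Fix a positive integer $m$. For $0\le i<\ell$, let
\[
P_i=\bigl\{\,j:\ 0\le j\le k,\ \lfloor j/s\rfloor\not\equiv i \pmod\ell\,\bigr\}.
\]
The \emph{seed code} $\seed$ has one word of length $n$ for each \emph{type} $i\in[0,\ell)$ and each $\bt=(t_0,\ldots,t_k)\in[0,m)^{k+1}$. The entry of this word at position $p$ is the symbol that records $i$ together with the values $t_j$ for all $j$ such that $j\notin P_i$ or $p\in U_j$. Every $t_j$ is recorded somewhere, so $|\seed|=\ell m^{k+1}$. The definition has the following immediate consequence.
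\begin{itemize}
\item[($*$)] Two distinct words of $\seed$ either differ in every position, or have the same type $i$ and differ exactly on a nonempty union of sets $U_j$ with $j\in P_i$.
\end{itemize}

A \emph{trace} of \emph{weight} $\mu\ge1$ consists of distinct words $\bc_1,\ldots,\bc_\mu\in\seed$ and respective windows $W_{\lambda_1},\ldots,W_{\lambda_\mu}$, with $\lambda_1\le\cdots\le\lambda_\mu$, such that any two of the words agree outside the union of their windows. Its \emph{hole} is the possibly empty interval
\[
I=W_{\lambda_1}\cap\cdots\cap W_{\lambda_\mu}=[\lambda_\mu,\lambda_1+\tau).
\]
A trace determines a partial word, defined outside $I$, that agrees with each $\bc_a$ outside $W_{\lambda_a}$. We use the same letter $\eta$ for a trace and for its partial word.

\begin{lemma}\label{lem:seed}
The seed code has the following properties.
\begin{enumerate}
\item For each $j$, its words have at most $\Lambda=m^{k+1}+(\ell-1)m^k$ distinct restrictions to the complement of $U_j$.
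\item If two distinct words agree outside $W_\lambda\cup W_{\lambda'}$, then $s\le|\lambda-\lambda'|\le\tau$.
\item Every trace has weight $\mu\le\ell$, and its hole has size at most $\rho-\mu s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each $j$ belongs to $P_i$ for exactly $\ell-1$ types $i$, and for these types $t_j$ is not recorded outside $U_j$. This gives part~1.

In part~2, the set $W_\lambda\cup W_{\lambda'}$ contains an interval of length $\tau+s$ by~($*$). This forces the two stated inequalities.

By part~2, the values $\lambda_a$ of a trace satisfy $\lambda_{a+1}-\lambda_a\ge s$ and $\lambda_\mu-\lambda_1\le\min\{\tau,n-\tau\}=\ell s$. Hence $\mu\le\ell+1$, and the hole has size $\tau-(\lambda_\mu-\lambda_1)\le\rho-\mu s$. Suppose that $\mu=\ell+1$. Then $\lambda_{a+1}=\lambda_a+s$, so $\bc_a$ and $\bc_{a+1}$ agree outside $U_{\lambda_a}\ne[0,n)$ for $1\le a\le\ell$. By~($*$), all the words have the same type $i$, and $\lambda_1,\ldots,\lambda_\ell\in P_i$. This is impossible, since the numbers $\lfloor\lambda_a/s\rfloor$, $1\le a\le\ell$, cover all residues modulo $\ell$.
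\end{proof}

\begin{lemma}\label{lem:holes}
Let $\eta$ and $\eta'$ be traces whose holes $I$ and $I'$ satisfy $|I\cup I'|=\rho$.
\begin{enumerate}
\item If $I\cup I'=U_j$, then each of $\eta$ and $\eta'$ agrees outside $U_j$ with some word of $\seed$.
\item If $I\cup I'$ is not an interval, then $\eta$ and $\eta'$ disagree somewhere outside $I\cup I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Each hole has size at most $\tau<\rho$, so both are nonempty. In part~1, each hole contains an endpoint of $U_j$, since otherwise the other hole would be all of $U_j$. If $I$ contains the left endpoint, then $W_{\lambda_\mu}\subseteq U_j$, and $\eta$ agrees with $\bc_\mu$ outside $U_j$. If $I$ contains the right endpoint, the same holds with $W_{\lambda_1}$ and $\bc_1$. The argument for $\eta'$ is identical.

In part~2, say that $I$ lies to the left of $I'$, and mark the data of $\eta'$ with primes. The gap between the holes means that $\lambda'_{\mu'}>\lambda_1+\tau$. Suppose that $\eta$ and $\eta'$ have a common extension $\by$. Then $\bc_1$ and $\bc'_{\mu'}$ agree outside the union of their windows, so they are equal by part~2 of Lemma~\ref{lem:seed}. These two windows are disjoint, so $\by=\bc_1\in\seed$. Every word of either trace agrees with $\by$ outside one window, and hence equals $\by$ by the same lemma. Thus both traces have weight~$1$, and $|I\cup I'|=2\tau>\rho$, a contradiction.
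\end{proof}

\subsection{Packing Copies of the Seed Code}

We use the following theorem on matchings (sets of pairwise disjoint edges) in hypergraphs. A closely related result was obtained independently in~\cite{GJKKL}.

\begin{theorem}[Delcourt and Postle {\cite[Corollary~1.17]{DP}}]\label{thm:DP}
For all integers $R,g\ge2$ and every $\beta\in(0,1)$, there is an $\alpha>0$ such that the following holds for all sufficiently large $D$. Let $\cG$ be a hypergraph, with multiple edges allowed, whose edges have size at most $R$. Suppose that every vertex lies in at most $D$ edges and every two vertices lie in at most $D^{1-\beta}$ common edges. Let $\cH$ be a family of matchings of $\cG$, of sizes between $2$ and $g$, that satisfies three conditions:
\begin{enumerate}
\item Every edge lies in at most $D^{1-\beta}$ members of $\cH$ of size $2$.
\item For $3\le a\le g$, every edge lies in at most $\alpha D^{a-1}\log D$ members of size $a$.
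\item For $2\le b<a\le g$, every $b$ edges lie together in at most $D^{a-b-\beta}$ members of size $a$.
\end{enumerate}
Then $\cG$ has a matching of size at least $(1-D^{-\alpha})\,e(\cG)/D$ that contains no member of $\cH$, where $e(\cG)$ is the number of edges.
\end{theorem}

This is a special case of the cited statement: condition~1 implies all of its hypotheses on members of size~$2$.

Let $\Sigma_p$ be the set of symbols that occur at position $p$ in $\seed$, and put $v=\sum_p|\Sigma_p|$, so that $v\ge n>k$. An \emph{embedding} $\phi$ is a tuple of injections $\phi_p:\Sigma_p\to F$, $0\le p<n$. It acts entrywise on words and partial words. The number of embeddings is $E=(1-O(1/q))\,q^v$. We use the following count repeatedly.
\begin{itemize}
\item[($**$)] Given $x$ distinct pairs $(p,f)\in[0,n)\times F$, there are $O(q^{v-x})$ embeddings $\phi$ with $f\in\phi_p(\Sigma_p)$ for all of these pairs.
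\end{itemize}

The \emph{vertices} are the pairs $(j,\bz)$, where $0\le j\le k$ and $\bz$ is a word over $F$ on the $k$ positions outside $U_j$. An embedding $\phi$ \emph{covers} $(j,\bz)$ if $\bz$ is the restriction of a word of $\phi(\seed)$. By symmetry among the symbols and by part~1 of Lemma~\ref{lem:seed}, each vertex is covered by at most $\Lambda E/q^k$ embeddings. Two distinct vertices prescribe at least $k+1$ pairs $(p,f)$, so by~($**$) they are covered together by $O(q^{v-k-1})$ embeddings.

One kind of conflict between two copies is too frequent for Theorem~\ref{thm:DP}. We remove it in advance.

\begin{lemma}\label{lem:color}
For every $\varepsilon>0$, there are a constant $\theta>0$ and, for large $q$, a set $\Phi$ of at least $(1-O(1/q))\,\theta E$ embeddings with the following properties.
\begin{enumerate}
\item Every vertex is covered by at most $D=(1+\varepsilon)\theta\Lambda E/q^k$ members of $\Phi$.
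\item Let $\eta,\eta'$ be traces with holes $I,I'$ such that $I\cup I'$ has size $\rho$ and is not an interval. Then for all $\phi,\phi'\in\Phi$, the partial words $\phi(\eta)$ and $\phi'(\eta')$ disagree somewhere outside $I\cup I'$.
\end{enumerate}
\end{lemma}

\begin{proof}
A \emph{split} is a pair $(I,I')$ of nonempty intervals, with $I$ to the left of $I'$, whose union has size $\rho$ and is not an interval. An \emph{item} is a split together with a word over $F$ on the complement of $I\cup I'$. Color the items red or blue, uniformly and independently.

Call $\phi$ \emph{admissible} if the following holds for every split $(I,I')$ and every trace $\eta$: the item obtained by restricting $\phi(\eta)$ is red if the hole of $\eta$ is $I$, and blue if the hole is $I'$. Any set of admissible embeddings has property~2. By part~2 of Lemma~\ref{lem:holes} and injectivity, no embedding requires both colors of the same item. The number of items whose color it prescribes depends only on $\seed$. So all embeddings are admissible with the same probability $\theta>0$, which does not depend on $q$.

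Fix a vertex $(j,\bz)$, and let $S$ be the number of admissible embeddings that cover it. The mean of $S$ is at most $D/(1+\varepsilon)$. Two embeddings are admissible independently unless they prescribe the color of a common item. The word of any item has an entry in $U_j$, because $I\cup I'$ has the same size as $U_j$ and differs from it. Hence, by~($**$), each embedding shares an item with only $O(q^{v-k-1})$ of the embeddings that cover $(j,\bz)$. The variance of $S$ is therefore $O(q^{2(v-k)-1})$. Since $D=\Theta(q^{v-k})$, Chebyshev's inequality gives $\Pr[S>D]=O(1/q)$.

Let $\Phi$ consist of the admissible embeddings that cover no vertex with $S>D$. There are $O(q^k)$ vertices, each covered by $O(q^{v-k})$ embeddings. So the expected number of admissible embeddings left out is $O(q^{v-1})$. The expected size of $\Phi$ is thus at least $\theta E-O(q^{v-1})$, and some coloring achieves this.
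\end{proof}

\begin{proof}[Proof of part 3 of Theorem~\ref{thm:main}]
In view of Theorem~\ref{thm:bound}, we only need a lower bound on $A^*_q(n,\ell,\tau)$. Fix $m$ and $\varepsilon$, and take $\Phi$ and $D$ from Lemma~\ref{lem:color}. Let $\cG$ have one edge for each $\phi\in\Phi$, consisting of the vertices that $\phi$ covers. We identify $\phi$ with its edge. The edges have bounded size, the degrees are at most $D$, and any two vertices lie in $O(D/q)$ common edges.

\emph{Step 1: the forbidden matchings.}
Consider a nonempty set $A\subseteq\Phi$ with a trace $\eta_\phi$, having hole $I_\phi$, assigned to each $\phi\in A$. Call the assignment \emph{consistent} if the partial words $\phi(\eta_\phi)$ have a common extension, and define
\[
\kappa(A)=(|A|-1)n-\sum_{\phi\in A}|I_\phi|+\Bigl|\bigcap_{\phi\in A}I_\phi\Bigr| .
\]
For a single embedding, $\kappa=0$. Adding a new member $\psi$ to $A$ increases $\kappa$ by
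\[
n-\Bigl|I_\psi\cup\bigcap_{\phi\in A}I_\phi\Bigr| ,
\]
which is the number of entries of $\psi(\eta_\psi)$ that consistency prescribes. There are only $O(1)$ traces. Hence, by~($**$), a given set $B$ of $b\ge1$ embeddings extends to a consistent set $A$ of size $a$, with a given value of $\kappa(A)-\kappa(B)$, in
\begin{equation}\label{eq:count}
O\bigl(q^{(a-b)v-(\kappa(A)-\kappa(B))}\bigr)
\end{equation}
ways.

A \emph{clash} is a consistent assignment with $2\le|A|\le\ell+1$ and $\kappa(A)\ge(|A|-1)k$. It is \emph{minimal} if its restriction to a proper subset of $A$ is never a clash. Let $\cH$ consist of the matchings $A$ of $\cG$ that carry a minimal clash.

\emph{Step 2: the hypotheses of Theorem~\ref{thm:DP}.}
A clash on a matching $\{\phi,\phi'\}$ has $\kappa=n-|I_\phi\cup I_{\phi'}|\ge k$. Suppose that equality holds, so that the union of the holes has size $\rho$. If this union is an interval, then $\phi$ and $\phi'$ cover a common vertex by part~1 of Lemma~\ref{lem:holes}, which is impossible in a matching. If it is not an interval, consistency contradicts part~2 of Lemma~\ref{lem:color}. So $\kappa\ge k+1$, and by~(\ref{eq:count}) every edge lies in $O(D/q)$ members of $\cH$ of size~$2$.

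Next let $a\ge3$. Taking $b=1$ in~(\ref{eq:count}) shows that every edge lies in $O(q^{(a-1)(v-k)})=O(D^{a-1})$ members of size $a$. If $B$ is a subset of size $2\le b<a$ of a minimal clash $A$, then $\kappa(B)\le(b-1)k-1$, and so $\kappa(A)-\kappa(B)\ge(a-b)k+1$. By~(\ref{eq:count}), every $b$ edges lie together in $O(D^{a-b}/q)$ members of size $a$.

Since $D=\Theta(q^{v-k})$, Theorem~\ref{thm:DP} applies for large $q$, with $g=\ell+1$ and $\beta=1/(2(v-k))$. It gives a matching $\mathcal{M}$ that contains no member of $\cH$ and has size
\[
|\mathcal{M}|\ge(1-o(1))\frac{\theta E}{D}=(1-o(1))\frac{q^k}{(1+\varepsilon)\Lambda}.
\]
Every clash contains a minimal one, so no subset of $\mathcal{M}$ carries a clash.

\emph{Step 3: the code.}
Let $\code=\bigcup_{\phi\in\mathcal{M}}\phi(\seed)$. Every window is contained in some $U_j$, and words from different copies differ outside each $U_j$. Thus the copies are disjoint and, by part~2 of Lemma~\ref{lem:seed}, $\code$ detects $\tau$-bursts.

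Suppose that $\ell+1$ distinct codewords each agree with some word $\by$ outside a window. Let $A\subseteq\mathcal{M}$ be the set of embeddings whose copies contain these codewords. For $\phi\in A$, the pre-images of the codewords in $\phi(\seed)$ form, with their windows, a trace $\eta_\phi$ of some weight $\mu_\phi$. We have $\sum_\phi\mu_\phi=\ell+1$, and $\by$ extends all the partial words $\phi(\eta_\phi)$. By part~3 of Lemma~\ref{lem:seed}, $|A|\ge2$ and
\[
\sum_{\phi\in A}|I_\phi|\le|A|\rho-(\ell+1)s .
\]
The intersection of all windows has size $\max\{0,2\tau-n\}=\tau-\ell s$, and it lies in every hole. Therefore
\[
\kappa(A)\ge(|A|-1)n-|A|\rho+(\ell+1)s+\tau-\ell s=(|A|-1)k .
\]
So $A$ carries a clash, which is a contradiction. Hence $\code$ is $(\ell,\tau)$-burst list decodable.

Finally,
\[
|\code|=\ell m^{k+1}|\mathcal{M}|\ge(1-o(1))\cdot\frac{\ell m}{(1+\varepsilon)(m+\ell-1)}\cdot q^k .
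\]
As $m$ can be arbitrarily large and $\varepsilon$ arbitrarily small, $A^*_q(n,\ell,\tau)\ge(\ell-o(1))\,q^k$.
\end{proof}

\end{document}
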